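\documentclass[a4paper]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\Var}{\operatorname{Var}_s}

\begin{document}

\title{Limit experiments and efficient estimation for ergodic jump diffusions with a singular jump law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an ergodic diffusion with jumps of finite activity whose drift, volatility, jump intensity and jump coefficient depend on unknown parameters. It is observed $n$ times with step $\Delta_n$, and we only assume that $\Delta_n\to0$ and $T_n=n\Delta_n\to\infty$. The jump law need not be smooth. In any dimension we prove that, when the jump coefficient is perturbed by $o(T_n^{-1/2})$, the local likelihood ratios behave like those of an independent sample from an explicit Gaussian mixture. In dimension one we then find the optimal rates and the limit experiments for jump laws with atoms ($\alpha=-1$), discontinuities ($\alpha=0$) or power singularities of order $\alpha\in(-1,1)$. There is a phase transition. If $T_n\Delta_n^{(1+\alpha)/2}\to\infty$, the model is locally asymptotically normal and the jump coefficient has rate $T_n^{1/2}\Delta_n^{(\alpha-1)/4}$, which is $\sqrt n$ for atoms. If this quantity has a finite limit, the rate is $T_n^{1/(1+\alpha)}$ and the limit is a Poisson experiment. In every regime the posterior mean is efficient for all the parameters jointly.
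\end{abstract}

\section{Introduction}
Diffusions with jumps describe quantities that move continuously between occasional shocks, such as an asset price, the reserve of an insurer or the membrane potential of a neuron. The law of the shocks is often far from smooth. Synaptic inputs may have a fixed amplitude, and claims below a threshold may never be paid.

Our purpose is to estimate $\theta=(\mu,\sigma,\eta)$ from the sample $X_0,X_{\Delta_n},\dots,X_{n\Delta_n}$ of the solution to
\begin{equation}\label{model}
X_t=X_0+\int_0^t b(\mu,\eta,X_s)\,ds+\int_0^t a(\sigma,X_s)\,dW_s+\int_0^t\!\int_E c(\eta,X_{s-},z)\,N(ds,dz).
\end{equation}
Here $W$ is a Brownian motion, $N$ is a Poisson measure with intensity $\lambda(\mu)\,ds\,F(dz)$, and $F$ is a probability. Nothing is required of the step except $\Delta_n\to0$ and $T_n=n\Delta_n\to\infty$.

Without jumps the problem is well understood. Kessler \cite{Kes} estimated $\mu$ and $\sigma$ at the rates $\sqrt{T_n}$ and $\sqrt n$ under $n\Delta_n^k\to0$ with $k$ arbitrary, and Gobet \cite{Gob2} proved local asymptotic normality (LAN). With jumps, LAN for the drift is shown in \cite{KNT}, and efficient drift estimators are given in \cite{GLM,AG1}. Amorino and Gloter \cite{AG2} estimate drift and volatility jointly with no condition on the speed of $\Delta_n$. They leave open whether their model is LAN, and they ask what happens when the jump coefficient carries a third parameter $\eta$.

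For a regular jump density, a jump parameter is estimated at rate $\sqrt{T_n}$ \cite{SY,OY}; see also \cite{JS}. Ogihara and Uehara \cite{OU} proved the corresponding LAN property. They assume a balance condition on $\Delta_n$ and a jump density that is differentiable in the parameter, with a fixed support. This excludes jumps $c=\gamma(\eta,x)z$ as soon as $F$ has an atom or a discontinuity away from the origin, and so it excludes even a diffusion driven by a Poisson process of unknown amplitude. Stable-like jumps, a different problem, are studied in \cite{BC}.

In this paper we answer the question of \cite{AG2} for singular jump laws. Theorem \ref{th1} holds in any dimension and assumes no smoothness of $F$. It reduces the local asymptotics to those of an explicit independent sample. Theorem \ref{th2} computes the limits for $c=\gamma(\eta,x)z$ in dimension one. They are governed by $K_n$ in the table below, which is the order of the number of jumps that fall within $\sqrt{\Delta_n}$ of a singularity.
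\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Singularity of $F$ & $K_n$ & Rate for $\eta$, $K_n\to\infty$ & Rate for $\eta$, $K_n$ bounded\\
 & & (Gaussian limit) & (Poisson limit)\\ \hline
atom & $T_n$ & $\sqrt n$ & does not occur\\
discontinuity & $T_n\Delta_n^{1/2}$ & $T_n^{1/2}\Delta_n^{-1/4}$ & $T_n$\\
$|z-\zeta|^\alpha$, $|\alpha|<1$ & $T_n\Delta_n^{(1+\alpha)/2}$ & $T_n^{1/2}\Delta_n^{(\alpha-1)/4}$ & $T_n^{1/(1+\alpha)}$\\ \hline
\end{tabular}
\end{center}
Theorem \ref{th3} shows that a single estimator, with no threshold to tune, is efficient in all these cases.

When $\Delta_n$ decreases slowly, the errors made by approximating the transition density add up to infinity. We therefore approximate only the \emph{increments} of its square root in $\theta$. To do so we treat the size of the Brownian noise as one more parameter and bound a mixed derivative.

Several ingredients come from earlier work. The classification of singularities, their Poisson limits for exactly observed data, and the method for Bayes estimators are due to Ibragimov and Has'minskii \cite{IH}; see \cite{Dac} for Poisson processes. Amiri and Dachian \cite{AD} found a transition between regular and non-regular behaviour for a Poisson intensity with a smoothed change-point. Cl\'ement, Delattre and Gloter \cite{CDG} proved local asymptotic mixed normality at rate $\sqrt n$ for individual jump marks, on a fixed horizon and with the jump times observed. The variance \eqref{v} below is theirs. The Malliavin representation of scores goes back to Gobet \cite{Gob1}, expansions in the noise size to Watanabe \cite{Wat}, and the martingale treatment of Hellinger transforms to Jacod \cite{Jac}.

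Section \ref{S2} gives the assumptions and Section \ref{S3} the main results. Examples are in Section \ref{S4} and open problems in Section \ref{S5}. Section \ref{S6} states the auxiliary results, from which the theorems are deduced in Section \ref{S7}. The auxiliary results are proved in the Appendix.

\section{Model, assumptions}\label{S2}
The process $X$ and the Brownian motion take values in $\R^d$, and $E$ is a measurable space. The initial value, $W$ and $N$ are independent. The parameter set $\Theta$ is a compact box, and the true value $\theta_0$ is an interior point. The parameter $\mu$ enters both the drift and the intensity. As the drift may also depend on $\eta$, the compensated form of the equation used in \cite{AG2} is included.

We write $R$ for any bound $C(1+|x|)^C$ in which $C$ does not depend on $x$, on the parameters, or on the step $\Delta\in(0,1]$. The constants $C$ and $c_0>0$ may change from line to line.

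\subsection{Assumptions}
\textbf{A1 (Smoothness).} \textit{The functions $b,a,c,\lambda$ are $\mathcal C^\infty$ in $(\theta,x)$, and $\lambda>0$. The derivatives $\partial_xb$ and $\partial_xa$ are bounded, and $|\partial_xc|\le\bar c(z)$, where $\bar c\ge1$ has all its moments under $F$. The functions $b,a$ and each of their derivatives are bounded by $R$. The function $c$ and each of its derivatives in $(\eta,x)$ are bounded by $R\,\bar c(z)$.}

\medskip\noindent
\textbf{A2 (Non-degeneracy).} \textit{The matrices $aa^\top$ and $I+\partial_xc$ have uniformly bounded inverses.}

\medskip\noindent
\textbf{A3 (Small jumps).} \textit{For some $\epsilon_0>0$, $F(z:|c(\eta,x,z)|\le t)\le R\,t^{\epsilon_0}$ for all $t>0$.}

\medskip\noindent
\textbf{A4 (Ergodicity).} \textit{The law of $X_0$ does not depend on $\theta$, and $\sup_{\theta,t}\E_\theta|X_t|^m<\infty$ for all $m$. For each $\theta$ there is an invariant law $\pi_\theta$, and for each $m$ a constant $C$, such that
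$$|\E_\theta[G(X_t)\mid X_0=x]-\pi_\theta(G)|\le Ce^{-t/C}(1+|x|)^C$$
for all measurable $G$ with $|G|\le(1+|x|)^m$.}

\medskip
Foster--Lyapunov conditions for exponential ergodicity are given in \cite{Mas}. We write $\pi=\pi_{\theta_0}$. None of A1--A4 asks $F$ to be smooth, or even to have a density.

\subsection{The scalar model}
By the \emph{scalar model} we mean $d=1$, $E=\operatorname{supp}F\subset\R$, $a>0$ and $c(\eta,x,z)=\gamma(\eta,x)z$ with $\inf\gamma>0$, under A1--A4 and the next two assumptions.

\medskip\noindent
\textbf{A5 (Singularities).} \textit{There are $\alpha\in[-1,1)$ and distinct nonzero points $\zeta_1,\dots,\zeta_J$ such that $F$ has a density $f$ off these points. This density is in $L^m$ for some $m>1$, $\sqrt f$ is locally absolutely continuous off $\{0,\zeta_1,\dots,\zeta_J\}$, and
$$\int_{\min_j|z-\zeta_j|>\varrho}z^2\big((\sqrt f)'(z)\big)^2dz\le C\varrho^{\alpha-1},\qquad 0<\varrho\le1.$$
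Moreover one of the following holds.
\begin{itemize}
\item $\alpha=-1$ and $F$ has at least one atom. We let $\nu_j$ be the mass $F(\{\zeta_j\})$ placed at $0$.
\item $\alpha>-1$, $F$ has no atom, and $|t|^{-\alpha}f(\zeta_j+t)\to f_j^\pm\in[0,\infty)$ as $t\to0\pm$. We let $\nu_j(dt)=|t|^\alpha(f_j^+1_{t>0}+f_j^-1_{t<0})\,dt$. At least one $\nu_j$ is not a multiple, zero included, of the Lebesgue measure.
\end{itemize}}

\noindent
\textbf{A6 (Identifiability).} \textit{At every interior $\theta_0$, we have $a(\sigma,\cdot)\not\equiv a(\sigma_0,\cdot)$ for $\sigma\ne\sigma_0$, and $v\cdot\partial_\sigma a(\sigma_0,\cdot)\not\equiv0$ for $v\neq0$. The maps $\eta\mapsto\gamma(\eta,\cdot)$ and $\mu\mapsto(b(\mu,\eta_0,\cdot),\lambda(\mu))$ have the same two properties.}

\section{Construction of the estimator and main results}\label{S3}
\subsection{The linearized kernel and the estimator}\label{S31}
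Let $p_\theta(x,y)$ be the transition density of $X$ over a step $\Delta$, and let $\varphi(\cdot\,;m,V)$ be the Gaussian density with mean $m$ and variance $V$. We describe the jumps in one step by a triple $\mathcal J$: a Poisson number $k$ of mean $\lambda\Delta$, ordered uniform times $0=\tau_0<\tau_1<\dots<\tau_{k+1}=1$, and independent marks $z_1,\dots,z_k$ of law $F$. Omitting the parameters, put $x_0=x$ and
$$x_i=x_{i-1}+c(x_{i-1},z_i),\qquad A_i=\big(I+\partial_xc(x_{k-1},z_k)\big)\cdots\big(I+\partial_xc(x_i,z_{i+1})\big),\qquad A_k=I,$$
$$\bar b=\sum_{i=0}^k(\tau_{i+1}-\tau_i)A_ib(x_i),\qquad V=\sum_{i=0}^k(\tau_{i+1}-\tau_i)A_i\,aa^\top(x_i)\,A_i^\top .$$
The \emph{linearized kernel} is the Gaussian mixture
\begin{equation}\label{q}
q_\theta(x,y)=\E\,\varphi(y;\,x_k+\Delta\bar b,\ \Delta V).
\end{equation}
Let $\mathcal L_n(\theta)=\prod_{i<n}p_\theta(X_{i\Delta_n},X_{(i+1)\Delta_n})$, and let $\varpi$ be a continuous positive probability density on $\Theta$. Our estimator is the posterior mean
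$$\tilde\theta_n=\int_\Theta\theta\,\mathcal L_n(\theta)\varpi(\theta)\,d\theta\Big/\int_\Theta \mathcal L_n(\theta)\varpi(\theta)\,d\theta .$$

\subsection{Main results}
For nonnegative functions we put $H(f,g)=\|\sqrt f-\sqrt g\|_2$.

\begin{theorem}[Reduction to an independent sample]\label{th1}
Suppose that A1--A4 hold. Let $\theta_n^1,\dots,\theta_n^L\in\Theta$ satisfy, for each $l$,
\begin{equation}\label{alt1}
\sqrt{T_n}\,|\mu_n^l-\mu_0|+\sqrt n\,|\sigma_n^l-\sigma_0|=O(1),\qquad \sqrt{T_n}\,|\eta_n^l-\eta_0|\to0,
\end{equation}
\begin{equation}\label{alt2}
n\,H^2\big(q_{\theta_n^l}(x,\cdot),q_{\theta_0}(x,\cdot)\big)\le R .
\end{equation}
Let $(x_i',y_i')_{i\le n}$ be independent with law $\pi(dx)q_{\theta_0}(x,y)dy$. Then the vectors
$$\Big(\frac{\mathcal L_n(\theta_n^l)}{\mathcal L_n(\theta_0)}\Big)_{l\le L}\ \text{ under }\PP_{\theta_0}\qquad\text{and}\qquad\Big(\prod_{i=1}^n\frac{q_{\theta_n^l}(x_i',y_i')}{q_{\theta_0}(x_i',y_i')}\Big)_{l\le L}$$
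are tight. Along any subsequence, if one converges in law then so does the other, with the same limit.
\end{theorem}

Condition \eqref{alt2} says that the alternatives are local for the explicit kernel. The condition on $\eta_n^l$ in \eqref{alt1} says that they are closer than the regular rate.

We turn to the scalar model. From now on, coefficients written without parameters are taken at $\theta_0$. A jump of mark $\zeta_j$, occurring at the fraction $\tau$ of a step, is seen with a noise of variance $\Delta v_j(\tau,x)$, where
\begin{equation}\label{v}
v_j(\tau,x)=\tau\big(1+\partial_x\gamma(x)\zeta_j\big)^2a^2(x)+(1-\tau)\,a^2\big(x+\gamma(x)\zeta_j\big).
\end{equation}
For $\kappa>0$ we define the blurred singularity
$$g^\kappa_{j,x}(w)=\int\nu_j(dt)\int_0^1\varphi\big(w;\gamma(x)t,\kappa^2v_j(\tau,x)\big)\,d\tau .$$
If $\alpha>-1$, we let $g^0_{j,x}$ be the density of the image of $\nu_j$ under $t\mapsto\gamma(x)t$. With $I(g)=\int g'^2/g$ and $I(0)=0$, we set
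$$\Gamma_\mu=\int\frac{\partial_\mu b\,\partial_\mu b^\top}{a^2}\,d\pi+\frac{\partial_\mu\lambda\,\partial_\mu\lambda^\top}{\lambda},\qquad
\Gamma_\sigma=2\int\frac{\partial_\sigma a\,\partial_\sigma a^\top}{a^2}\,d\pi,$$
$$\Gamma_\eta=\lambda\sum_j\zeta_j^2\int\partial_\eta\gamma(x)\,\partial_\eta\gamma(x)^\top I(g^1_{j,x})\,\pi(dx).$$
We write $Z_\Gamma(u)=\exp(u\cdot\xi-\frac12u^\top\Gamma u)$ with $\xi\sim N(0,\Gamma)$.

Consider also the Poisson processes on $\{1,\dots,J\}\times\R^2$ with intensities
$$\Lambda_v(j,dx,dw)=\lambda\,\pi(dx)\,g^\kappa_{j,x}\big(w-\zeta_j\,v\cdot\partial_\eta\gamma(x)\big)\,dw .$$
Under the law with intensity $\Lambda_0$, let $Z^\kappa(v)$ be the density of the absolutely continuous part of the law with intensity $\Lambda_v$.

Put $K_n=T_n\Delta_n^{(1+\alpha)/2}$. Up to a subsequence, every sampling scheme falls into one of two cases:
\begin{itemize}
\item[(i)] $K_n\to\infty$, and we set $r_n=T_n^{-1/2}\Delta_n^{(1-\alpha)/4}$;
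\item[(ii)] $K_n\to K\in[0,\infty)$, which forces $\alpha>-1$, and we set $r_n=T_n^{-1/(1+\alpha)}$ and $\kappa=K^{1/(1+\alpha)}$.
\end{itemize}
For $u=(u_1,u_2,u_3)$ let $\rr_nu=(u_1/\sqrt{T_n},u_2/\sqrt n,r_nu_3)$. We set $Z_n(u)=\mathcal L_n(\theta_0+\rr_nu)/\mathcal L_n(\theta_0)$ if $\theta_0+\rr_nu\in\Theta$, and $Z_n(u)=0$ otherwise.

\begin{theorem}[Limit experiments]\label{th2}
In the scalar model, the finite-dimensional laws of $Z_n$ under $\PP_{\theta_0}$ converge to those of
$$Z(u)=Z_{\Gamma_\mu}(u_1)\,Z_{\Gamma_\sigma}(u_2)\times\begin{cases}Z_{\Gamma_\eta}(u_3)&\text{in case (i)},\\ Z^\kappa(u_3)&\text{in case (ii)},\end{cases}$$
where the three factors are independent. The matrices $\Gamma_\mu,\Gamma_\sigma,\Gamma_\eta$ are finite and positive definite. In case (i) the model is LAN with information $\Gamma=\operatorname{diag}(\Gamma_\mu,\Gamma_\sigma,\Gamma_\eta)$.
\end{theorem}

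\begin{theorem}[Efficiency]\label{th3}
In the scalar model, in both cases, under $\PP_{\theta_0}$,
$$\rr_n^{-1}(\tilde\theta_n-\theta_0)\xrightarrow{\ \mathcal L\ }\tilde u_{\theta_0}:=\frac{\int uZ(u)\,du}{\int Z(u)\,du}.$$
In case (i) the limit is $N(0,\Gamma^{-1})$. For every matrix $Q$ and every sequence of estimators $\hat\theta_n$,
\begin{equation}\label{eff}
\lim_{B\to\infty}\liminf_{n\to\infty}\int_\Theta\E_\theta\big[|Q\rr_n^{-1}(\hat\theta_n-\theta)|^2\wedge B\big]\varpi(\theta)\,d\theta\ \ge\ \int_\Theta\E|Q\tilde u_\theta|^2\,\varpi(\theta)\,d\theta ,
\end{equation}
and equality holds for $\hat\theta_n=\tilde\theta_n$.
\end{theorem}

The law of $\tilde u_\theta$ depends neither on $\varpi$ nor on $\Theta$. Hence \eqref{eff} also holds on arbitrarily small boxes, and no estimator improves on the rates or on the limit risk over an open set of parameters. In both cases $\tilde\mu_n$ and $\tilde\sigma_n$ are asymptotically normal, with the H\'ajek--Le Cam variances that would apply if $\eta$ were known.

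\section{Examples}\label{S4}
\paragraph{Poisson noise.} Let $F$ be the unit mass at $1$. The amplitude $\gamma(\eta,x)$ is estimated at rate $\sqrt n$, like the volatility, although only about $\lambda T_n$ increments contain a jump. The density $g^1_{1,x}$ is a scale mixture of Gaussians. The Cram\'er--Rao inequality and the convexity of $I$ give
$$\Big(\int_0^1v_1(\tau,x)\,d\tau\Big)^{-1}\le I(g^1_{1,x})\le\int_0^1\frac{d\tau}{v_1(\tau,x)},$$
with strict inequalities unless $v_1$ is constant in $\tau$. The left side is the information of a Gaussian law with the same variance. The right side is the average of the information found in \cite{CDG}, where the jump times are observed. In general, neither of them is the efficiency bound.

\paragraph{Discontinuous densities.} Uniform and shifted exponential laws have $\alpha=0$. Take $\Delta_n=n^{-\beta}$ with $0<\beta<1$. For $\beta<2/3$ the model is LAN, with rate $n^{1/2-\beta/4}$ for $\eta$. For $\beta\ge2/3$ the rate is $n^{1-\beta}$ and the limit is of Poisson type. Both behaviours therefore occur under the classical condition $n\Delta_n^2\to0$. If $F$ is uniform on $[1,2]$, $\gamma=\eta$ and $\beta>2/3$, then
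$$Z^0(v)=e^{-\lambda v/\eta_0}\,1_{\{-\mathcal E_2/2<v<\mathcal E_1\}},$$
where $\mathcal E_1,\mathcal E_2$ are independent exponential variables of rate $\lambda/\eta_0$.

\paragraph{Power singularities.} Gamma and Weibull laws of shape $1+\alpha\in(0,2)$, shifted away from the origin, satisfy A5.

\section{Future perspectives}\label{S5}
Theorem \ref{th1} applies to jump laws outside A5, for instance densities with cusps, the boundary order $\alpha=1$, singular continuous laws, and multivariate jumps carried by a curve. We have not computed the limits for these. Our approximation is also not sharp enough for a regular $\eta$ at rate $\sqrt{T_n}$, which is the subject of \cite{OU}.

We assume equidistant observations and a known $F$. The estimator uses the exact likelihood, and we do not study its computation. It would be useful to have an explicit contrast, in the spirit of \cite{AG2}, that attains the bound \eqref{eff}.

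\section{Preliminary results}\label{S6}
We often drop the index $n$ and the starting point $x$. Norms of kernels are taken in the variable $y$.

\subsection{Transition densities}
Let $\|\theta\|_\Delta=\sqrt\Delta|\mu|+|\sigma|+|\eta|$. Conditioning \eqref{q} on $k$ gives $q_\theta=\sum_kP_k(\theta)q^{(k)}_\theta$, where $P_k(\theta)=e^{-\lambda(\mu)\Delta}(\lambda(\mu)\Delta)^k/k!$. The second point below is the key estimate of the paper.

\begin{proposition}\label{P1}
Suppose that A1--A3 hold. For all $\theta,\theta'\in\Theta$:
\begin{enumerate}
\item $H(p_\theta,p_{\theta'})+H(q_\theta,q_{\theta'})\le R\|\theta-\theta'\|_\Delta$.
\item $\big\|(\sqrt{p_\theta}-\sqrt{p_{\theta'}})-(\sqrt{q_\theta}-\sqrt{q_{\theta'}})\big\|_2\le R\sqrt\Delta\,\|\theta-\theta'\|_\Delta$.
\item $\|p_\theta^{1/4}-p_{\theta'}^{1/4}\|_4+\|q_\theta^{1/4}-q_{\theta'}^{1/4}\|_4\le R\Delta^{-1/4}\|\theta-\theta'\|_\Delta$, and $\|p_\theta^{1/8}-q_\theta^{1/8}\|_8\le R\sqrt\Delta$.
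\item $H(q^{(k)}_\theta,q^{(k)}_{\theta'})\le C^kR\,\big(\sqrt\Delta|\mu-\mu'|+|\sigma-\sigma'|+\Delta^{-1/2}|\eta-\eta'|\big)$. For $k=0$, $\Delta^{-1/2}$ can be replaced by $\sqrt\Delta$.
\end{enumerate}
\end{proposition}

\subsection{Hellinger transforms and ergodic averages}
Fix positive weights $s_0,\dots,s_L$ of sum one, and let $\Var$ be the variance in the index $l$ under these weights. For $f=(f_0,\dots,f_L)\in[0,\infty)^{L+1}$ put
$$\Phi(f)=\sum_ls_lf_l-\prod_lf_l^{s_l},\qquad D(f)=\big(\sqrt{f_l}-\sqrt{f_0}\big)_l .$$
For a vector of functions put $\DD(f)=\int\Phi(f)$. When $L=1$ and $s_0=s_1$, we have $\DD=H^2/2$. The function $\Phi$ is convex and positively homogeneous. It is therefore subadditive, and $\DD$ decreases when variables are integrated out.

\begin{lemma}\label{L1}
\begin{enumerate}
\item $0\le\Phi(f)\le C|D(f)|^2$.
\item For every $\epsilon>0$ there are $\epsilon'>0$ and $C_\epsilon$ such that $|\sqrt f-\sqrt g|\le\epsilon'(|\sqrt f|+|\sqrt g|)$ implies
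$$|\Phi(f)-\Phi(g)|\le\epsilon|D(g)|^2+C_\epsilon|D(f)-D(g)|^2 .$$
\item Let $h_n\to0$. Suppose that $f_0^n\to g$ and $(f_l^n-f_0^n)/h_n\to\dot f_l$ in $L^1$ of a compact interval, where $g$ is continuous and positive. Then, on this interval, $\liminf h_n^{-2}\int\Phi(f^n)\ge\frac12\int\Var(\dot f)/g$. If the convergences are uniform and the $\dot f_l$ are bounded, the limit exists and equals the right side.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{L2}
Under A4, if $|G_n|\le R$, then $n^{-1}\sum_{i<n}G_n(X_{i\Delta})-\pi(G_n)\to0$ in $L^2(\PP_{\theta_0})$.
\end{lemma}

\subsection{Hellinger geometry of the scalar model}
We define
$$\omega(t)=t^2(t\vee\sqrt\Delta)^{\alpha-1},\qquad \dd^2(\theta,\theta')=\Delta|\mu-\mu'|^2+|\sigma-\sigma'|^2+\Delta\,\omega(|\eta-\eta'|).$$
Let $\rho=\sqrt\Delta$ in case (i) and $\rho=r$ in case (ii), and put $h=r/\rho$. Thus $h=K_n^{-1/2}\to0$ in case (i), and $h=1$ in case (ii). In both cases
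\begin{equation}\label{scales}
T\rho^{1+\alpha}h^2=1,\qquad Tr^2=\rho^{1-\alpha}\to0,\qquad\sqrt\Delta=O(\rho),\qquad n^{-1/2}=O(r).
\end{equation}
In case (ii), $\sqrt\Delta/\rho\to\kappa$. Since $T\omega(rt)=t^2(ht\vee\sqrt\Delta/\rho)^{\alpha-1}$, we also have
\begin{equation}\label{mod}
c_0(t^2\wedge t^{1+\alpha})\le T\omega(rt)\le C(t^2\vee t^{1+\alpha})\quad(\alpha>-1),\qquad T\omega(rt)=t^2\wedge T\quad(\alpha=-1).
\end{equation}

\begin{proposition}\label{P2}
In the scalar model, $H(p_\theta,p_{\theta'})+H(q_\theta,q_{\theta'})\le R\,\dd(\theta,\theta')$ for all $\theta,\theta'\in\Theta$.
\end{proposition}

\begin{proposition}\label{P3}
In the scalar model, let $\theta^l=\theta_0+\rr_nu^l$ with $u^0=0$. For every $x$, $n\DD((q_{\theta^l})_l)$ converges to
$$\DD_\infty(x)=\frac{\Var(u_1\cdot\partial_\mu b)}{2a^2}+\frac{\Var(u_2\cdot\partial_\sigma a)}{a^2}+\frac{\Var(u_1\cdot\partial_\mu\lambda)}{2\lambda}+\lambda\sum_j\Psi_j(x),$$
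where
$$\Psi_j(x)=\begin{cases}\frac12\zeta_j^2\Var(u_3\cdot\partial_\eta\gamma)\,I(g^1_{j,x})&\text{in case (i)},\\[2pt] \DD\big((g^\kappa_{j,x}(\cdot-\zeta_ju_3^l\cdot\partial_\eta\gamma))_l\big)&\text{in case (ii)}.\end{cases}$$
The inequality $\liminf n\DD\ge\DD_\infty(x)$ remains true if $x$ and the $u^l$ are replaced by convergent sequences, and $n=T/\Delta$ need not be an integer.
\end{proposition}

\begin{proposition}\label{P4}
In the scalar model there are $c_0,\Delta_0>0$ and a weak neighbourhood $\mathcal O$ of $\pi$ such that, for all $\theta\in\Theta$, $\Delta\le\Delta_0$ and probabilities $\bar\pi\in\mathcal O$,
$$\int H^2\big(p_\theta(x,\cdot),p_{\theta_0}(x,\cdot)\big)\,\bar\pi(dx)\ge c_0\,\dd^2(\theta,\theta_0).$$
\end{proposition}

\section{Proof of main results}\label{S7}
\subsection{Proof of Theorem \ref{th1}}
Put $\theta^0=\theta_0$, $p=(p_{\theta^l})_l$ and $q=(q_{\theta^l})_l$.

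\emph{Step 1: we show that $n|\DD(p)-\DD(q)|\le o(1)R$.} By \eqref{alt1} we have $\sqrt\Delta\|\theta^l-\theta_0\|_\Delta=o(n^{-1/2})$. Proposition \ref{P1}.2 and \eqref{alt2} then give
$$n\int|D(p)-D(q)|^2\le o(1)R,\qquad n\int|D(q)|^2\le R.$$
Fix $\epsilon$ and take $\epsilon'$ from Lemma \ref{L1}.2. Let $\Sigma=|\sqrt p|+|\sqrt q|$ and $\mathcal B=\{y:|\sqrt p-\sqrt q|>\epsilon'\Sigma\}$. The lemma gives $n\int_{\mathcal B^c}|\Phi(p)-\Phi(q)|\le(\epsilon+o(1))R$.

On $\mathcal B$, some $l$ satisfies $|\sqrt{p_l}-\sqrt{q_l}|\ge c_0\Sigma$, and so $|p_l^{1/8}-q_l^{1/8}|\ge c_0\Sigma^{1/4}$. By Proposition \ref{P1}.3, $\int_{\mathcal B}\Sigma^2\le R\Delta^4$. Moreover $|D(p)|^2\le C\Sigma\sum_l|p_l^{1/4}-p_0^{1/4}|^2$, and likewise for $q$. Since $\|\theta^l-\theta_0\|_\Delta^2=O(1/T)$, the Cauchy--Schwarz inequality and Proposition \ref{P1}.3 give
$$n\int_{\mathcal B}\big(|D(p)|^2+|D(q)|^2\big)\le nR\,\Delta^2\Delta^{-1/2}/T=R\sqrt\Delta .$$
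The claim follows from Lemma \ref{L1}.1, as $\epsilon$ is arbitrary.

\emph{Step 2: Hellinger transforms.} Let $Z^l_i$ be the likelihood ratio of $\theta^l$ to $\theta_0$ after $i$ steps, and let $Y_i=\prod_{l\ge1}(Z^l_i)^{s_l}$. We show that
\begin{equation}\label{HT}
\E_{\theta_0}Y_n-\exp\big(-n\pi(\DD(q))\big)\to0 .
\end{equation}
Passing to a subsequence, we may assume that $n\pi(\DD(q))\to e_0<\infty$. Let $\phi_i=\DD(p)(X_{i\Delta})$. By Step 1 and Lemma \ref{L2}, $\sum_{i<n}\phi_i\to e_0$ in probability. Since $n\DD(p)\le R$, also $\sum_{i<n}\phi_i^2\to0$ in probability.

The process $M_i=Y_i/\prod_{i'<i}(1-\phi_{i'})$ is a martingale of mean one. Let $\iota$ be the first $i$ with $\phi_i>1/2$ or $\sum_{i'\le i}\phi_{i'}>e_0+1$, capped at $n$. Then $\PP(\iota=n)\to1$ and $M_\iota\le CY_\iota$. The inequality $Y_i^{1/(1-s_0)}\le\sum_{l\ge1}s_lZ_i^l/(1-s_0)$ shows that $Y_\iota$ and $Y_n$ are uniformly integrable. As $M_\iota-e^{e_0}Y_n\to0$ in probability, we get $\E Y_n\to e^{-e_0}$. This proves \eqref{HT}.

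\emph{Step 3: conclusion.} For the independent sample the same expectation equals $(1-\pi(\DD(q)))^n$, so the two expectations differ by $o(1)$. This holds for all weights and every subfamily of the alternatives. Both vectors are tight because their coordinates have mean one. By uniform integrability, two limit laws along a common subsequence have the same moments $\E\prod_{l\in A}(Z^l)^{s_l}$, for all $A\subset\{1,\dots,L\}$ and $s_l>0$ with $\sum_{l\in A}s_l<1$.

By uniqueness of Laplace transforms, these moments determine the law of $(Z^l)_{l\in A}$ on the event where all its coordinates are positive. By inclusion--exclusion they determine the whole law. \qed

\subsection{Proof of Theorem \ref{th2}}
By \eqref{scales}, \eqref{mod} and Proposition \ref{P2}, the points $\theta_0+\rr_nu^l$ satisfy \eqref{alt1} and \eqref{alt2}. Proposition \ref{P3}, dominated convergence and \eqref{HT} give
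$$\E_{\theta_0}\prod_{l\ge1}Z_n(u^l)^{s_l}\to\exp\big(-\pi(\DD_\infty)\big),\qquad\pi(\DD_\infty)<\infty .$$
For a Gaussian shift, $\E\prod_{l\ge1}Z_\Gamma(u^l)^{s_l}=\exp(-\frac12\sum_ls_l|\Gamma^{1/2}(u^l-\bar u)|^2)$, where $\bar u=\sum_ls_lu^l$. For Poisson processes,
$$\E\prod_{l\ge1}Z^\kappa(v^l)^{s_l}=\exp\Big(-\int\Phi\big((\Lambda_{v^l})_l\big)\Big),\qquad v^0=0.$$
This classical formula is a direct computation on sets of finite intensity, and it extends by martingale convergence and uniform integrability. Hence $\exp(-\pi(\DD_\infty))=\E\prod_{l\ge1}Z(u^l)^{s_l}$, and Step 3 above gives the convergence in law.

Finiteness of $\Gamma_\eta$ follows from $\pi(\DD_\infty)<\infty$, applied to any scheme of type (i). Since $p_{\theta_0}>0$, the law $\pi$ has full support. By A5, for some $j$ the functions $g^\kappa_{j,x}$ are invariant under no nonzero translation, as their behaviour at $\pm\infty$ shows. Together with A6, this gives positive definiteness.

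In case (i), let $(e_i)$ be the canonical basis and put $\xi_n=(\log Z_n(e_i)+\Gamma_{ii}/2)_i$. Then $\xi_n\to N(0,\Gamma)$, and $\log Z_n(u)-u\cdot\xi_n+\frac12u^\top\Gamma u\to0$ in law, hence in probability. This is LAN. \qed

\subsection{Proof of Theorem \ref{th3}}
In Steps 1 and 2, $u$ and $v$ range over the set where $\theta_0+\rr_nu\in\Theta$.

\emph{Step 1: continuity.} Let $Z_i'$ be the likelihood ratio of $\theta'$ to $\theta$ after $i$ steps, and let $H_i=H(p_\theta,p_{\theta'})(X_{i\Delta})$. Telescoping and the bound $2\sqrt{Z_i'}\le1+Z_i'$ give
$$2\big(1-\E_\theta\sqrt{Z_n'}\big)=\sum_{i<n}\E_\theta\big[\sqrt{Z_i'}\,H_i^2\big]\le\tfrac12\sum_{i<n}(\E_\theta+\E_{\theta'})H_i^2\le Cn\,\dd^2(\theta,\theta'),$$
by Proposition \ref{P2} and A4. Total variation is bounded by a multiple of the Hellinger distance. So \eqref{mod} gives, for some $\beta>0$,
\begin{equation}\label{cont}
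\E_{\theta_0}|Z_n(u)-Z_n(v)|\le C|u-v|^\beta,\qquad|u-v|\le1 .
\end{equation}

\emph{Step 2: tails.} We construct events $\Omega_n$, with $\PP_{\theta_0}(\Omega_n)\to1$, such that for every $m$, for $n$ large and all $u$,
\begin{equation}\label{tail}
\E_{\theta_0}\big[(Z_n(u)\wedge1)1_{\Omega_n}\big]\le C_m(1+|u|)^{-m}.
\end{equation}
We first require the empirical measure of $(X_{i\Delta})_{i<n}$ to lie in $\mathcal O$. By Lemma \ref{L2} this has probability tending to one. For $\theta=\theta_0+\rr_nu$, the variable $Z_n(u)^{1/2}/\prod_{i<n}(1-\frac12H^2(p_\theta,p_{\theta_0})(X_{i\Delta}))$ has mean one. Proposition \ref{P4} therefore gives
\begin{equation}\label{tail2}
\E_{\theta_0}\big[Z_n(u)^{1/2}1_{\Omega_n}\big]\le\exp\big(-c_0(|u_1|^2+|u_2|^2+T\omega(r|u_3|))\big).
\end{equation}
By \eqref{mod}, this proves \eqref{tail} if $\alpha>-1$, and also if $\alpha=-1$ and $|u_3|\le T$.

Suppose now that $\alpha=-1$ and $|u_3|>T$. Put $t=|\eta-\eta_0|$, so that $\sqrt\Delta/t=\sqrt T/|u_3|\le|u_3|^{-1/2}$. By A6 and compactness, there is a finite family of bounded open intervals such that, for each $\eta\ne\eta_0$, one of them, say $\mathcal I$, satisfies $|\gamma(\eta,x)-\gamma(x)|\ge c_0t$ on $\mathcal I$. For each interval of the family and each atom $\zeta_j$, let
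$$N_{\mathcal I,j}=\#\{i<n:X_{i\Delta}\in\mathcal I,\ |X_{(i+1)\Delta}-X_{i\Delta}-\gamma(X_{i\Delta})\zeta_j|\le\sqrt\Delta\}.$$
We use the representation $X_\Delta=x_k+\sqrt\Delta\,U$ of Appendix \ref{AppA}, in which $U$ has all moments and is asymptotically Gaussian given the jumps. Under $\theta_0$, a step starting in $\mathcal I$ is counted with probability between $c_0\Delta$ and $C\Delta$. By Lemma \ref{L2} and Chebyshev's inequality for martingales, there is $c_1>0$ such that all the $N_{\mathcal I,j}$ exceed $c_1T$ with probability tending to one. We add this requirement to $\Omega_n$.

Given $\theta$, choose $\mathcal I$ as above. Take the atom $\zeta_j$ of smallest modulus if $\gamma(\eta,\cdot)>\gamma$ on $\mathcal I$, and that of largest modulus otherwise. Then $\gamma(x)\zeta_j$ is at distance at least $c_0t$ from $\gamma(\eta,x)\zeta_{j'}$ for every atom $\zeta_{j'}$. Under $\theta$, the probability that a step is counted has the following contributions:
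\begin{itemize}
\item $O(\Delta^2)$ from $k\neq1$;
\item $O(\Delta\cdot\Delta/t^2)$ from one jump with an atomic mark, by Chebyshev's inequality;
\item $O(\Delta^{1+\epsilon})$, for some $\epsilon>0$, from one jump with a mark drawn from $f$. Indeed, either $|U|>\Delta^{-1/4}$, or the mark lies in an interval of length $C\Delta^{1/4}$, and $f\in L^m$ for some $m>1$.
\end{itemize}
The total is at most $C\Delta(\sqrt\Delta/t)^{\epsilon}$, after decreasing $\epsilon$. The exponential Markov inequality gives
$$\E_{\theta_0}[Z_n(u)1_{\Omega_n}]\le\PP_\theta(N_{\mathcal I,j}\ge c_1T)\le\big(C|u_3|^{-\epsilon/2}\big)^{c_1T}.$$
For $n$ large this is below any fixed power of $1/|u_3|$. Taking the geometric mean with \eqref{tail2} proves \eqref{tail}.

\emph{Step 3: the posterior.} Let $\mathsf p=\dim\Theta$. For an integer $i\ge1$, cut the part of the shell $\{i\le|u|<i+1\}$ where $Z_n$ is positive into at most $Ci^{\mathsf p(1+m')}$ cells of diameter at most $i^{-m'}$, and choose a point in each. By \eqref{cont}, replacing $Z_n$ by its values at these points causes a mean $L^1$ error of at most $Ci^{\mathsf p-\beta m'}$. By \eqref{tail}, the probability that $\Omega_n$ occurs and one of these values exceeds $i^{-\mathsf p-4}$ is at most $C_mi^{\mathsf p(2+m')+4-m}$. Choosing $m'$ and then $m$ large, and summing over $i$, we get
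$$\lim_{M\to\infty}\limsup_n\PP_{\theta_0}\Big(\int_{|u|>M}(1+|u|^2)Z_n(u)\,du>\epsilon\Big)=0\qquad\text{for every }\epsilon>0.$$
By Fatou's lemma $Z$ satisfies \eqref{cont}. Thus it has a measurable version, and $\int Z>0$ almost surely because $Z(0)=1$. On balls, \eqref{cont} allows us to approximate $Z_n$ and $Z$ by step functions, uniformly in $n$. Theorem \ref{th2} and the tail bound then show that $Z_n\to Z$ in law in $L^1((1+|u|^2)du)$.

As $\varpi$ is bounded, continuous and positive, the posterior density $\Pi_n$ of $u$ converges in law in the same space to $\Pi=Z/\int Z$. The first assertion follows. In case (i), $\Pi$ is Gaussian with mean $\Gamma^{-1}\xi\sim N(0,\Gamma^{-1})$.

\emph{Step 4: the lower bound.} Let $\ell_B(u)=|Qu|^2\wedge B$, and draw $\theta$ from $\varpi$. Conditioning on the data shows that the risk in \eqref{eff} is at least
$$\int\E_\theta\Big[\inf_v\int\ell_B(v-u)\Pi_n(u)\,du\Big]\varpi(\theta)\,d\theta .$$
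The bracket is bounded, translation invariant, and continuous in $\Pi_n$ for the $L^1$ norm. By Step 3, applied at every interior $\theta$, we may replace $\Pi_n$ by $\Pi$ in the limit. As $B\uparrow\infty$, the infimum increases to $\int|Q(\tilde u_\theta-u)|^2\Pi(u)du$, because $Qv$ stays bounded along minimizers.

For $\tilde\theta_n$, the same conditioning and passage to the limit give
$$\int\E\,\ell_B(\tilde u_\theta)\,\varpi(\theta)\,d\theta=\int\E\Big[\int\ell_B(\tilde u_\theta-u)\Pi(u)\,du\Big]\varpi(\theta)\,d\theta ,$$
both sides being the limit of its risk. Letting $B\uparrow\infty$ identifies the lower bound with the right side of \eqref{eff}, and shows that $\tilde\theta_n$ attains it. \qed

\appendix
\section{Appendix}
\subsection{Proof of Proposition \ref{P1}}\label{AppA}
\emph{An interpolation.} Take $\mathcal J$ as in Section \ref{S31}, independent of $W$. For $\varepsilon\in[0,\sqrt\Delta]$ and $t\le1$, let
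$$\xi^\varepsilon_t=x+\varepsilon\int_0^t\big(\sqrt\Delta\,b(\xi^\varepsilon_s)\,ds+a(\xi^\varepsilon_s)\,dW_s\big)+\sum_{1\le i\le k,\ \tau_i\le t}c(\xi^\varepsilon_{\tau_i-},z_i).$$
The process $U_t=(\xi_t^\varepsilon-\xi_t^0)/\varepsilon$ starts from $0$. Between the jumps it solves
$$dU_t=\sqrt\Delta\,b(\xi^0_t+\varepsilon U_t)\,dt+a(\xi^0_t+\varepsilon U_t)\,dW_t,$$
and at $\tau_i$ it is multiplied by $I+\int_0^1\partial_xc(x_{i-1}+s\varepsilon U_{\tau_i-},z_i)\,ds$. These equations also define $U$ at $\varepsilon=0$, and they are smooth in $(\varepsilon,\theta)$.

Put $U=U_1$, and let $p^\varepsilon$ be the density of $Y=x_k+\sqrt\Delta\,U$. For $\varepsilon=\sqrt\Delta$, Brownian scaling gives $p^\varepsilon=p_\theta$. For $\varepsilon=0$, the conditional law of $U$ is $N(\sqrt\Delta\,\bar b,V)$, so $p^0=q_\theta$. The density $p^\varepsilon$ is positive, because its term $k=0$ is Gaussian or an affine image of the transition density of an elliptic diffusion.

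\emph{Weights.} Let $\Xi$ denote any quantity $\prod_{i\le k}(C\bar c(z_i))^C$. By A1, $\E[\Xi;k\ge k_0]\le C\Delta^{k_0}$ for $k_0=0,1,2$. Condition on $\mathcal J$, and apply the Burkholder--Davis--Gundy and Gronwall inequalities on each of the $k+1$ intervals. This bounds by $R\Xi$ the derivatives of $x_k$, and each Malliavin--Sobolev norm of $U$ and of its derivatives in $(\varepsilon,\theta)$.

Derivatives of $U$ that involve $\mu$ gain a factor $\sqrt\Delta$, since $\mu$ enters only through $\sqrt\Delta\,b$. The same holds for $\eta$ when $k=0$, in which case $x_k=x$. The Malliavin derivative of $U$ at time $s$ is $\mathcal Y_1\mathcal Y_s^{-1}a(\xi_s^\varepsilon)$, where $\mathcal Y$ is the Jacobian of the flow of $\xi^\varepsilon$. By A2, the inverse of the Malliavin matrix has each conditional moment bounded by $R\Xi$.

We use the integration by parts formula \cite[Proposition 2.1.4]{Nua}. For such a vector $U$ and any $G\in\mathbb D^\infty$, it states that $\E[\partial_i\psi(U)G]=\E[\psi(U)S]$ for test functions $\psi$. Each Sobolev norm of $S$ is bounded by a Sobolev norm of $G$, times a polynomial in the Sobolev norms of $U$ and the moments of the inverse Malliavin matrix.

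Let $\vartheta$ be a coordinate of $\theta$. We differentiate $\E[\psi(x_k/\sqrt\Delta+U)\mid\mathcal J]$ in $\varepsilon$, in $\vartheta$, or in both, and integrate by parts once or twice. We then average over $\mathcal J$, whose law depends only on $\mu$, with score $(k/\lambda-\Delta)\partial_\mu\lambda$. Further integrations by parts bound the derivatives of the conditional densities by $R\Xi\Delta^{-C}$, which justifies differentiating under the expectation. We obtain
$$\partial_\varepsilon p^\varepsilon=p^\varepsilon\E[S_\varepsilon|Y=\cdot],\qquad\partial_\vartheta p^\varepsilon=p^\varepsilon\E[S_\vartheta|Y=\cdot],\qquad\partial_\varepsilon\partial_\vartheta p^\varepsilon=p^\varepsilon\E[S_{\varepsilon\vartheta}|Y=\cdot].$$
Given $\mathcal J$, each $L^m$ norm of $S_\varepsilon$ is at most $R\Xi$. Those of $S_\vartheta$ and $S_{\varepsilon\vartheta}$ are at most $R\Xi$ times
$$1\quad(\vartheta\text{ in }\sigma),\qquad\sqrt\Delta+1_{k\ge1}\quad(\vartheta\text{ in }\mu),\qquad\sqrt\Delta+\Delta^{-1/2}1_{k\ge1}\quad(\vartheta\text{ in }\eta).$$
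Put $e_\vartheta=\sqrt\Delta$ for the coordinates of $\mu$, and $e_\vartheta=1$ for the others. Then
\begin{equation}\label{S}
\E[S_\vartheta^2+S_{\varepsilon\vartheta}^2]\le Re_\vartheta^2,\qquad\E[S_\vartheta^4;k=0]\le Re_\vartheta^4,\qquad\E[S_\vartheta^4;k\ge1]\le Re_\vartheta^4/\Delta .
\end{equation}
Jensen's inequality gives $\|\partial(p^\varepsilon)^{1/m}\|_m\le\|S\|_m/m$ for each first derivative and its weight $S$. Integrating along segments proves points 1 and 3. Point 4 is the same argument conditionally on $k$, where the score of $\mathcal J$ is absent.

\emph{The mixed derivative.} Let $\ell=\partial_\varepsilon\log p^\varepsilon$. By Jensen's inequality,
\begin{equation}\label{mixed}
\|\partial_\varepsilon\partial_\vartheta\sqrt{p^\varepsilon}\|_2\le\tfrac12\|S_{\varepsilon\vartheta}\|_2+\tfrac14\E[S_\vartheta^2\,\ell(Y)^2]^{1/2}.
\end{equation}
We claim that $\E[\ell(Y)^4;k\ge1]\le R\Delta$. Write $p^\varepsilon=p'+p''$ for the parts $k=0$ and $k\ge1$, and let $\ell',\ell''$ be their logarithmic derivatives in $\varepsilon$. Since $|\ell|\le|\ell''|+|\ell'|p'/p^\varepsilon$, H\"older's inequality gives, for any $m>1$,
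$$\int\ell^4p''\le C\int\ell''^4p''+C\int\ell'^4(p'\wedge p'')\le R\Delta+R\Big(\int p'\wedge p''\Big)^{1-1/m}.$$
By A3 and the moments of $U$, there is $\epsilon>0$ such that
$$\int p'\wedge p''\le\PP(k=0,|Y-x|>\Delta^{1/4})+\PP(k=1,|Y-x|\le\Delta^{1/4})+\PP(k\ge2)\le R\Delta^{1+\epsilon}.$$
The claim follows by taking $m$ large.

Split the last expectation in \eqref{mixed} over $k=0$ and $k\ge1$. The Cauchy--Schwarz inequality, \eqref{S} and the claim bound it by $Re_\vartheta^2$. Thus $\|\partial_\varepsilon\partial_\vartheta\sqrt{p^\varepsilon}\|_2\le Re_\vartheta$. Integrating over $\varepsilon\in[0,\sqrt\Delta]$ and over the segment from $\theta'$ to $\theta$ proves point 2. \qed

\subsection{Proof of Lemmas \ref{L1} and \ref{L2}}
A Taylor expansion around $(1,\dots,1)$ and homogeneity give
\begin{equation}\label{Tay}
|\Phi(f)-2\Var(D(f))|\le C|D(f)|^3/|\sqrt f|
\end{equation}
when $|D(f)|/|\sqrt f|$ is small. Otherwise the bound is trivial. Point 1 of Lemma \ref{L1} follows. So does point 3, using Fatou's lemma along almost everywhere convergent subsequences.

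For point 2, let $\epsilon'\le\epsilon_1\le1/3$. If $|D(g)|\le\epsilon_1|\sqrt g|$, then $|D(f)|\le C\epsilon_1|\sqrt f|$, and \eqref{Tay} gives
$$|\Phi(f)-\Phi(g)|\le C\epsilon_1|D(g)|^2+C\epsilon_1^{-1}|D(f)-D(g)|^2.$$
Fix $\epsilon_1$ with $C\epsilon_1\le\epsilon$. If $|D(g)|>\epsilon_1|\sqrt g|$, homogeneity and uniform continuity give $|\Phi(f)-\Phi(g)|\le\epsilon\epsilon_1^2|\sqrt g|^2\le\epsilon|D(g)|^2$ for $\epsilon'$ small.

For Lemma \ref{L2}, let $\bar G=G_n-\pi(G_n)$. The Markov property and A4 give $|\E[\bar G(X_{i\Delta})\bar G(X_{i'\Delta})]|\le Ce^{-|i-i'|\Delta/C}$. The second moment of the average is therefore $O(1/T)$. \qed

\subsection{Proof of Proposition \ref{P2}}
Let $\varrho>0$ range over a bounded set. Choose a smooth $\chi$ with values in $[0,1]$ and $|\chi'|\le C/\varrho$, equal to $0$ within distance $\varrho$ of the $\zeta_j$ and to $1$ beyond distance $2\varrho$. Write $F=F^{\rm in}+F^{\rm out}$ with $F^{\rm out}=\chi^2f\,dz$, and correspondingly $q^{(1)}=q^{\rm in}+q^{\rm out}$. By A5,
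$$F^{\rm in}(\R)\le C\varrho^{1+\alpha},\qquad\|z(\chi\sqrt f)'\|_2^2\le C\varrho^{\alpha-1}.$$
The function $q^{\rm out}_\theta$ is the $y$-marginal of the following function of $(t,\tau,y)$, in which $z=t/\gamma(\eta,x)$:
$$\gamma(\eta,x)^{-1}(\chi^2f)(z)\,\varphi(y;x+t+\Delta\bar b,\Delta V).$$
We differentiate its square root in $\theta$ at fixed $t$. The first two factors contribute at most $R(1+\|z(\chi\sqrt f)'\|_2)$ in $L^2$ norm, in the direction $\eta$ only. The Gaussian factor now depends on $\theta$ only through $\bar b$ and $V$. Their derivatives grow polynomially in $(x,z)$, and $V\ge c_0$ by A2. Hence
\begin{equation}\label{out}
H(q^{\rm out}_\theta,q^{\rm out}_{\theta'})\le R\big(\sqrt\Delta|\mu-\mu'|+|\sigma-\sigma'|+\varrho^{(\alpha-1)/2}|\eta-\eta'|\big).
\end{equation}

By Proposition \ref{P1}.1 we may assume that $\theta$ and $\theta'$ differ only in $\eta$. Let $t=|\eta-\eta'|$ and $\varrho=t\vee\sqrt\Delta$. Subadditivity over $(z,\tau)$ gives
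$$H^2(q^{\rm in}_\theta,q^{\rm in}_{\theta'})\le R\varrho^{1+\alpha}(1\wedge t^2/\Delta)=R\,\omega(t),$$
and \eqref{out} gives the same bound for $q^{\rm out}$. Subadditivity over $k$ and Proposition \ref{P1}.4 yield $H^2(q_\theta,q_{\theta'})\le R\Delta(t^2+\omega(t))$. Finally $t^2\le C\omega(t)$, and Proposition \ref{P1}.2 transfers the bound to $p$. \qed

\subsection{Proof of Proposition \ref{P3}}
Fix $x$. All the estimates below are locally uniform in $x$ and in the $u^l$. We first record three facts. By Proposition \ref{P1}.4,
\begin{equation}\label{f1}
\big\|(q_\theta-q^{(0)}_\theta)-(q_{\theta'}-q^{(0)}_{\theta'})\big\|_1\le R\sqrt\Delta\,\|\theta-\theta'\|_\Delta,
\end{equation}
\begin{equation}\label{f2}
\sum_{k\ge2}\big\|P_k(\theta)q^{(k)}_\theta-P_k(\theta')q^{(k)}_{\theta'}\big\|_1\le R\Delta^2\big(|\mu-\mu'|+|\sigma-\sigma'|+\Delta^{-1/2}|\eta-\eta'|\big).
\end{equation}
For $\psi\in\mathcal C_c^\infty(\R\setminus\{0\})$, let $m_\psi(\theta)=\int\psi(y-x)q_\theta\,dy=\E\psi(x_k-x+\sqrt\Delta\,U)$ and $F_\psi=\int\psi(\gamma z)F(dz)$. We separate the terms $k=0$, $k=1$ and $k\ge2$, and differentiate $\psi$ under the expectation. The term $k=0$ and its derivatives are $O(\Delta^m)$ for all $m$. This gives $m_\psi(\theta_0)=\Delta(\lambda F_\psi+o(1))$ and
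\begin{equation}\label{f3}
m_\psi(\theta)-m_\psi(\theta_0)=\Delta\big[(\lambda(\mu)-\lambda(\mu_0))(F_\psi+o(1))+O(\|\theta-\theta_0\|_\Delta)\big].
\end{equation}

\emph{Step 1: the one-jump kernel near a singularity.} For each $j$ with $\nu_j\ne0$, consider the window $\mathcal W_j=\{y:|y-x-\gamma\zeta_j|\le M\rho\}$. Let $\gamma_l=\gamma(\eta^l,x)$ and $\nu^n(dt)=\rho^{-1-\alpha}F(\zeta_j+\rho\,dt)$. Then
\begin{align*}
G_l(w)&:=\rho^{-\alpha}q^{(1)}_{\theta^l}(x,x+\gamma\zeta_j+\rho w)\\
&=\int\nu^n(dt)\int_0^1\varphi\Big(w;\ \gamma_lt+\frac{\zeta_j(\gamma_l-\gamma)}{\rho}+\frac{\Delta\bar b}{\rho},\ \frac{\Delta V}{\rho^2}\Big)d\tau ,
\end{align*}
where $\bar b$ and $V$ are computed at $\theta^l$ and $z=\zeta_j+\rho t$.

By A5, $\nu^n\to\nu_j$ in total variation on bounded sets, and $\nu^n([-t,t])\le C(1+t)^{1+\alpha}$. Marks at a fixed positive distance from $\zeta_j$ contribute $O(\Delta^m)$ for all $m$, as do their derivatives in $\theta$. Indeed, for these marks the mean is at least $c_0/\sqrt\Delta$ standard deviations away from the window. For the other marks $V$ is bounded above and below, so the Gaussian decay in $t$ justifies dominated convergence.

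We have $V\to v_j(\tau,x)$ and $(\gamma_l-\gamma)/\rho=h(u_3^l\cdot\partial_\eta\gamma+o(1))$. By \eqref{scales}, $\gamma_l$, $V$ and $\sqrt\Delta\,\bar b$ vary with $l$ only by $O(r)=o(h)$. In case (i), uniformly on $|w|\le M$,
\begin{equation}\label{w1}
G_0\to g^1_{j,x},\qquad(G_l-G_0)/h\to-\zeta_j(u_3^l\cdot\partial_\eta\gamma)\,(g^1_{j,x})' .
\end{equation}
In case (ii), in $L^1([-M,M])$,
\begin{equation}\label{w2}
G_l\to g^\kappa_{j,x}(\cdot-\zeta_ju_3^l\cdot\partial_\eta\gamma).
\end{equation}
For $\kappa>0$, \eqref{w2} is dominated convergence. For $\kappa=0$ the Gaussian kernel is an approximate identity. The convergence is then clear for continuous compactly supported densities in $t$, and it extends by $L^1$ approximation.

Let $\Psi_j^M$ be $\Psi_j$ with its integral restricted to $|w|\le M$. We use \eqref{scales}, together with Lemma \ref{L1}.3 in case (i) and the bound $\Phi(f)\le\sum_lf_l$ in case (ii), to get
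\begin{equation}\label{w3}
T\int_{\mathcal W_j}\Phi(q^{(1)})=h^{-2}\int_{-M}^M\Phi(G)\to\Psi_j^M .
\end{equation}

\emph{Step 2: upper bound.} Split $q^{(1)}$ as in the previous proof, with $\varrho=M'\rho$. By \eqref{out} and \eqref{scales}, $\limsup T\DD(q^{\rm out})\le RM'^{\alpha-1}$.

For $q^{\rm in}$ we use subadditivity over $(z,\tau)$. Each pair $(z,\tau)$ gives Gaussian densities with standard deviation $O(\rho)$, centred within $C(M'+1)\rho$ of some $x+\gamma\zeta_j$. In case (i) their standardized parameters differ by $O(h)$, and in case (ii) $h=1$. So the pair contributes $O(h^2)$ in total. If $\nu_j\neq0$, it contributes at most $h^2\epsilon(M)$ outside $\mathcal W_j$, where $\epsilon(M)\to0$ as $M\to\infty$ for fixed $M'$.

The mass of $F^{\rm in}$ is $O((M'\rho)^{1+\alpha})$, and its mass near a point with $\nu_j=0$ is $o(\rho^{1+\alpha})$. Recall that $T\rho^{1+\alpha}h^2=1$. We add \eqref{w3}, and let $n$, then $M$, then $M'$ tend to infinity. This gives
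$$\limsup T\DD(q^{(1)})\le\sum_j\Psi_j .$$

Put $\bar P_k=\prod_lP_k(\theta^l)^{s_l}$. Subadditivity over $k$ gives
$$\DD(q)\le\Big(1-\sum_k\bar P_k\Big)+\sum_k\bar P_k\,\DD(q^{(k)}).$$
The first term equals $1-\exp(-\Delta\Phi((\lambda(\mu^l))_l))$. Multiplied by $n$, it tends to the third term of $\DD_\infty$. The explicit Gaussian term $k=0$ gives the first two terms of $\DD_\infty$. The term $k=1$ gives at most $\lambda\sum_j\Psi_j$. By Proposition \ref{P1}.4, the terms $k\ge2$ give $O(n\Delta^2r^2/\Delta)=O(Tr^2)\to0$. Hence $\limsup n\DD(q)\le\DD_\infty$.

\emph{Step 3: lower bound.} We integrate $\Phi(q)$ over three kinds of regions, which are disjoint for $n$ large.

(a) On $\{|y-x|\le M\sqrt\Delta\}$, the density $q_{\theta^l}$ is the Gaussian $q^{(0)}_{\theta^l}$ plus a remainder of $L^1$ norm $O(\Delta)$. By \eqref{f1} and \eqref{scales}, this remainder varies with $l$ by $o(n^{-1/2})$ in $L^1$. We rescale by $\sqrt\Delta$, apply Lemma \ref{L1}.3, and let $M\to\infty$. This gives the first two terms of $\DD_\infty$.

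(b) On $\mathcal W_j$, the term $k=0$ and its derivatives are $O(\Delta^m)$ for all $m$. The terms $k\ge2$ have mass $O(\Delta^2)=o(\Delta\rho^{1+\alpha})$. By \eqref{f2} they vary with $l$ by $O(\Delta^{3/2}r)$, which is $o(\Delta\rho^{1+\alpha}h)$ because $\sqrt\Delta=o(\rho^\alpha)$. Furthermore
$$P_1(\theta^l)/P_1(\theta_0)=1+T^{-1/2}\big(u_1^l\cdot\partial_\mu\lambda/\lambda+o(1)\big).$$
If $\alpha>-1$, then $T^{-1/2}=o(h)$. The rescaled restriction of $q_{\theta^l}/P_1(\theta_0)$ to $\mathcal W_j$ thus satisfies \eqref{w1} or \eqref{w2} in $L^1$. By Lemma \ref{L1}.3 or Fatou's lemma, the window contributes at least $\lambda\Psi_j^M$.

If $\alpha=-1$, then $h=T^{-1/2}$, and the second limit in \eqref{w1} gains the term $(u_1^l\cdot\partial_\mu\lambda/\lambda)g^1_{j,x}$. Since $g^1_{j,x}$ is even, there is no cross term. As $M\to\infty$, the window contributes in addition the fraction $F(\{\zeta_j\})$ of the third term of $\DD_\infty$.

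(c) Take $\psi$ with values in $[0,1]$, vanishing near $0$ and near the points $\gamma\zeta_j$. By convexity, $\int\psi(y-x)\Phi(q)\,dy\ge\Phi((m_\psi(\theta^l))_l)$. Since $\|\theta^l-\theta_0\|_\Delta=o(T^{-1/2})$, \eqref{f3} shows that this contributes the fraction $F_\psi$ of the third term of $\DD_\infty$. We can make $F_\psi$ arbitrarily close to $1-\sum_jF(\{\zeta_j\})$.

Adding (a), (b) and (c) gives $\liminf n\DD(q)\ge\DD_\infty$. The argument is unchanged along convergent sequences of $x$ and $u^l$. \qed

\subsection{Proof of Proposition \ref{P4}}
Suppose the statement is false. Then there are sequences $\Delta\to0$, $\bar\pi\to\pi$ and $\theta\to\theta_*$, with $\theta\ne\theta_0$, along which the integral is $o(\dd^2)$, where $\dd=\dd(\theta,\theta_0)$. The law $\pi$ charges every open interval. So every $x\in\R$ is the limit of a sequence $x_n$ at which $H(p_\theta,p_{\theta_0})=o(\dd)$. All kernels below start from such points $x_n$. We put $t=|\eta-\eta_0|$ and use the inequality
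\begin{equation}\label{test}
\Big|\int\psi\,(f_1-f_2)\Big|\le H(f_1,f_2)\Big(2\int\psi^2(f_1+f_2)\Big)^{1/2}.
\end{equation}

\emph{First, $\sqrt\Delta\,t=o(\dd)$.} Otherwise $\dd^2=O(\Delta t^2)$ along a subsequence. Then $\omega(t)=O(t^2)$, which forces $\eta_*\ne\eta_0$, and $H(p_\theta,p_{\theta_0})=o(\sqrt\Delta)$. For $\psi\in\mathcal C_c^\infty(\R\setminus\{0\})$, the representation $X_\Delta=x_k+\sqrt\Delta\,U$ gives
$$\Delta^{-1}\int\psi(y-x_n)p_\theta\,dy\to\lambda(\mu_*)\int\psi(\gamma(\eta_*,x)z)F(dz).$$
By \eqref{test}, this limit is unchanged when $\theta_*$ is replaced by $\theta_0$. A probability on $\R\setminus\{0\}$ is invariant under no nontrivial positive dilation. Hence $\gamma(\eta_*,x)=\gamma(\eta_0,x)$ for every $x$, which contradicts A6.

\emph{Second, $|\sigma-\sigma_0|+\sqrt\Delta|\mu-\mu_0|=o(\dd)$.} We now know that $\sqrt\Delta\|\theta-\theta_0\|_\Delta=o(\dd)$, so Proposition \ref{P1}.2 gives $H(q_\theta,q_{\theta_0})=o(\dd)$. By \eqref{f1}, the Gaussian densities $q^{(0)}_\theta$ and $q^{(0)}_{\theta_0}$ are at $L^1$ distance $o(\dd)$. Therefore
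$$|a(\sigma,x_n)-a(\sigma_0,x_n)|+\sqrt\Delta\,|b(\mu,\eta_0,x_n)-b(\mu_0,\eta_0,x_n)|=o(\dd).$$
Choosing $\psi$ with $F_\psi>0$ in \eqref{f3} and \eqref{test} gives $\sqrt\Delta\,|\lambda(\mu)-\lambda(\mu_0)|=o(\dd)$ as well.

If the claim failed along a subsequence, we could divide these relations by $|\sigma-\sigma_0|$ or by $\sqrt\Delta|\mu-\mu_0|$ and pass to the limit along a further subsequence. As $x$ is arbitrary, this would violate one of the two properties in A6.

\emph{Finally, the jump coefficient.} We have $\dd^2\sim\Delta\omega(t)$, and $t\to0$ by the first claim. By Proposition \ref{P1}.1 we may replace $(\mu,\sigma)$ by $(\mu_0,\sigma_0)$. Along a subsequence, $(\eta-\eta_0)/t\to v$, and $t/\sqrt\Delta$ converges in $[0,\infty]$. Choose $x$ with $v\cdot\partial_\eta\gamma(x)\ne0$. We show that $\liminf H^2(q_\theta,q_{\theta_0})/(\Delta\omega(t))>0$, which is the desired contradiction.

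If $t/\sqrt\Delta\to0$, apply Proposition \ref{P3} with $T=1/\omega(t)$. This is case (i), with $r=t$. If $t/\sqrt\Delta$ stays away from $0$ and $\alpha>-1$, apply it with $T=t^{-1-\alpha}$, which is of order $1/\omega(t)$. This is case (ii), again with $r=t$. In both situations some $\Psi_j(x)$ is positive, because some $g^\kappa_{j,x}$ is invariant under no nonzero translation.

There remains $\alpha=-1$ with $t/\sqrt\Delta$ away from $0$, so that $\omega(t)$ is of order one. Consider a window of size $\sqrt\Delta$ around $x_n+\gamma(x_n)\zeta_j$, where $\zeta_j$ is an atom. As in Steps 1 and 3(b) of the previous proof, the rescaled restriction of $q_{\theta_0}/(\lambda\Delta)$ converges in $L^1$ to $g^1_{j,x}$. That of $q_\theta/(\lambda\Delta)$ converges to a nontrivial translate of $g^1_{j,x}$, or to $0$. Hence $\liminf H^2(q_\theta,q_{\theta_0})/\Delta>0$. \qed

\end{document}
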